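\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Mthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{A Contractible Stein Surface with Infinitely Many Exact Lagrangian Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a contractible Stein surface that contains infinitely many exact Lagrangian tori, all Lagrangian isotopic and no two Hamiltonian isotopic. Its symplectic mapping class group contains a free group of rank two. The construction also settles the remaining cases, genus zero and genus one, of a question of Gao, Shen and Weng.
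\end{abstract}

\maketitle

\section{Introduction}

By Gromov \cite{Gr}, the standard $4$-ball contains no closed exact Lagrangian, and its compactly supported symplectomorphism group is contractible. How much topology does a Stein surface need in order to contain infinitely many closed exact Lagrangians? The known examples have become steadily smaller.

\begin{itemize}
\item Seidel \cite{Se} used Dehn twists to produce infinitely many smoothly isotopic Lagrangian spheres in Milnor fibers. Vianna's tori \cite{Vi} give infinitely many exact tori in the complement of a smooth plane cubic. These manifolds have $b_2\geq 2$.
\item Casals and Gao \cite{CG} found Stein surfaces homotopy equivalent to $S^2$ with infinitely many exact Lagrangians of genus $g\geq 7$. They attach a handle to the ball along a Legendrian knot with infinitely many fillings.
\item Gao, Shen and Weng \cite{GSW} reached every $g\geq 4$ with positive braid knots, and asked whether such Stein surfaces exist for $g=0,1,2,3$. Casals and Ng \cite{CN} obtained every $g\geq 2$.
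\end{itemize}

All of these Lagrangians are nonzero in homology. In a contractible surface, Seidel and Smith \cite{SS1} found a Lagrangian torus that cannot be displaced, but their construction does not give an exact one. We show that no homology or homotopy is needed at all.

\begin{Mthm}\label{Main}
There exist a contractible Stein domain $W$ of complex dimension two, an exact Lagrangian torus $T\subset W$, and a free group $F\subset\Symp_c(W)$ of rank two, such that the tori $g(T)$, $g\in F$, are all Lagrangian isotopic and pairwise not Hamiltonian isotopic. In particular, $F$ injects into $\pi_0\Symp_c(W)$.
\end{Mthm}

A closed connected orientable Lagrangian in a contractible $4$-manifold has Euler characteristic zero. So the torus is the only orientable surface that can occur, and $W$ has no Dehn twists.

\begin{thm}\label{S2}
For $g=0$ and for $g=1$, there is a Stein surface $X$ homotopy equivalent to $S^2$ that contains infinitely many exact Lagrangians of genus $g$ which are smoothly isotopic and pairwise not Hamiltonian isotopic. Each of them generates $H_2(X;\bbZ)$.
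\end{thm}

Together with \cite{CN}, this answers the question of \cite{GSW} in every genus. Our surfaces are not obtained by capping fillings, and we prove nothing about the classification of fillings.

The manifolds are assembled from the following pieces.

\begin{defn}
A \emph{block} is a triple $(V,L,A)$ where
\begin{enumerate}
\item $(V,\lambda)$ is a $4$-dimensional Weinstein domain;
\item $L\subset \Int V$ is an exact Lagrangian torus;
\item $A\subset V$ is a properly embedded annulus with $\lambda|_A=0$;
\item $A$ and $L$ meet cleanly in a single circle, which is essential in both.
\end{enumerate}
The two components of $\partial A$ are Legendrian knots, which we call the \emph{ends} of the block.
\end{defn}

\begin{exmp}\label{trivial}
The disk bundle $D^*T^2$, with its zero section and the conormal bundle of an essential simple closed curve, is a block.
\end{exmp}

The argument runs as follows. In Section \ref{sec2}, we show that the mapping torus of a contact contraction of a handlebody is Weinstein (Proposition \ref{wein}). In Section \ref{sec3}, we apply this to a derived-from-Anosov map and obtain a block with the homology of a circle (Theorem \ref{block}). Its torus is given by an explicit formula. In Section \ref{sec4}, we construct a free group of symplectomorphisms of a conic fibration and detect it with Floer cohomology. In Section \ref{sec5}, we join two blocks into a contractible domain that contains this conic fibration. Theorem \ref{S2} is proved in Section \ref{sec6}.

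\medskip
\noindent\textbf{Conventions.} Lagrangians are embedded, and Floer cohomology has coefficients in $\mathbb{F}_2$. Every Weinstein domain can be deformed to a Stein domain, and deformation equivalent domains have exact symplectomorphic completions \cite[Theorem 13.5, Proposition 11.8]{CE}. We therefore work with Weinstein domains, and use the Liouville flow to move compact subsets of the completion into the domain. If a Liouville domain embeds exactly in another of the same dimension, the Floer cohomology of closed exact Lagrangians in the smaller one can be computed in either \cite[Lemma 7.2]{AS}.

\section{Contact Contractions and Weinstein Domains}\label{sec2}

Huang \cite{Hu} observed that the mapping torus of a contact contraction is a Liouville domain. It need not be Weinstein; see \cite{BC} for the case of torus bundles. We show that it is Weinstein when the contact manifold is a handlebody. The result is in essence a Liouville connected sum in the sense of Avdek \cite{Av}.

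\subsection{The Mapping Torus}

\begin{defn}
A \emph{contact handlebody} is a compact $3$-manifold $N$ with a contact form $\alpha$ and a vector field $\xi$ such that $\mathcal{L}_\xi\alpha=\alpha$, the field $\xi$ points out of $\partial N$, and $\xi$ is gradient-like for a Morse function.

A \emph{contraction} is an embedding $\phi:N\to\Int N$ with $\phi^*(e^\rho\alpha)=\alpha$ for some function $\rho>0$ on $N$. We take $\rho$ constant near $\partial N$.

An \emph{invariant arc} is a properly embedded Legendrian arc $I$, tangent to $\xi$, such that $I\cap\phi(N)=\phi(I)$ and $\phi$ preserves the orientation of $I$.
\end{defn}

Write $\xi^t$ for the flow of $\xi$. Fix $\theta\in(0,\frac12)$ so small that $\phi(N)\subset\Int\xi^{-\theta\max\rho}(N)$. For $T\geq 0$, let $\rho_T$ equal $\rho\circ\xi^T$ on $\xi^{-T}(N)$ and be constant elsewhere. Define
\[
V_T=\left\{(q,s)\ \middle|\ 0\leq s\leq T+\rho_T(q),\ q\in\xi^{-\theta s}(N)\right\}\big/\sim ,
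\]
where $(q,0)$ is identified with the point of the top face lying over $\xi^{-T}\phi(q)$.

The form $\lambda=e^s\alpha$ descends to $V_T$. Its Liouville field $\partial_s$ points outward along the side face and along the unglued part of the top face. After rounding corners, we get a smooth family of Liouville domains, each homotopy equivalent to the mapping torus of $\phi$. An invariant arc sweeps out a properly embedded annulus $A_T\subset V_T$ on which $\lambda$ vanishes.

\subsection{Deforming to a Weinstein Domain}

\begin{prop}\label{wein}
There are a Weinstein domain $(V,\lambda')$, a properly embedded annulus $A\subset V$ with $\lambda'|_A=0$, and an exact symplectomorphism $\widehat V_0\to\widehat V$ of completions that takes $\widehat A_0$ to $\widehat A$.
\end{prop}

\begin{proof}
Let $R$ be the Reeb field and put $H=\alpha(\xi)$. Take $T$ large. Choose a function $c:\bbR\to[0,2]$, supported in $(0,T)$, that takes the value $1$ at exactly two points $s_1<s_2$, with $c'(s_1)>0>c'(s_2)$. As $T$ is large, we may take $|c'|$ as small as we wish. On $V=V_T$ set
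\[
\lambda'=\lambda-d\big(c(s)e^sH\big).
\]
We have $\iota_{\xi-\partial_s}d\lambda=-d(e^sH)$ and $\iota_Rd\lambda=-e^sds$. So the Liouville field of $\lambda'$ is
\[
Z=(1-c)\,\partial_s+c\,\xi+c'HR .
\]

\emph{The field $Z$ points outward.} Only the side face needs checking. On the backward orbit of $\partial N$, define $\beta$ by $\beta|_{\partial N}=0$ and $\xi\beta=1$. The side face is $\{\beta+\theta s=0\}$, and
\[
Z(\beta+\theta s)=c+\theta(1-c)+c'H\,R\beta\ \geq\ \theta+c'H\,R\beta .
\]
The field $HR$ and the form $d\beta$ are invariant under $\xi^t$. Hence $H\,R\beta$ is bounded independently of $T$, and the right side is positive when $|c'|$ is small. The same holds with $\tau c$ in place of $c$, for $0\leq\tau\leq 1$.

\emph{The field $Z$ is gradient-like.} Let $h_N$ be a Morse function with $\xi h_N\geq\delta(|\xi|^2+|dh_N|^2)$. We have $|H|\leq\mathrm{const}\cdot|\xi|$. So for $s$ near $s_1$ or $s_2$, the field $c\xi+c'HR$ satisfies the same inequality with a smaller $\delta$.

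Choose a function $G$ with the following properties:
\begin{itemize}
\item $G=s$ near the bottom face, and $G=s-T-\rho_T(q)$ near the top face;
\item $G$ depends only on $s$ for $s\leq T$;
\item $\partial_sG$ has the sign of $1-c$, with simple zeros at $s_1$ and $s_2$.
\end{itemize}
This is possible by making $G(s_2)$ very negative, and $G$ descends to $V$. Let $\varrho(s)$ be a bump function equal to $1$ near $s_1,s_2$ and supported close to them. For small $\delta'>0$, the function $G+\delta'\varrho\,h_N$ is Morse and $Z$ is gradient-like for it. Since $Z$ points outward, we can change this function near $\partial V$ to make $\partial V$ a level set. Thus $(V,\lambda')$ is Weinstein.

\emph{The symplectomorphism.} Increasing first $T$ and then $\tau$ gives a family of Liouville domains from $V_0$ to $(V,\lambda')$. The function $H$ vanishes on $I$, so every form in the family vanishes on the corresponding annulus. Identify the completions so that the completed annuli coincide. Moser's vector field, defined by $\iota_Xd\lambda_t=-\dot\lambda_t$, is translation invariant on the cylindrical end and hence complete. It is tangent to the annulus, because the annulus is Lagrangian and $\dot\lambda_t$ vanishes on it. Its flow is the required map.
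\end{proof}

\section{A Block with the Homology of a Circle}\label{sec3}

The goal of this section is the following result.

\begin{thm}\label{block}
There is a block $(V,L,A)$ such that $V$ has the integral homology of a circle and
\[
\pi_1(V)=\langle \mathsf{a},\mathsf{b},\mathsf{t}\mid \mathsf{t}\mathsf{a}\mathsf{t}^{-1}=\mathsf{a}^2\mathsf{b},\ \mathsf{t}\mathsf{b}\mathsf{t}^{-1}=\mathsf{a}\mathsf{b}\rangle ,
\]
where $\mathsf{t}$ is the core of $A$.
\end{thm}

Here is the idea. Mitsumatsu's Liouville domain \cite{Mi} of a hyperbolic torus automorphism contains an immersed exact torus whose double locus is a closed orbit. Smale's derived-from-Anosov modification \cite{Sm} splits that orbit in two and separates the two sheets. It also lets us replace the closed torus by a punctured one, so that Section \ref{sec2} applies. Exact tori in other Anosov Liouville domains, which are not Weinstein, were found by Cieliebak, Lazarev, Massoni and Moreno \cite{CLMM}.

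\subsection{The Contraction}

Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $T^2=\bbR^2/\bbZ^2$, and let $\mu=(3+\sqrt5)/2$. Use orthonormal coordinates in which $B(x,y)=(\mu x,y/\mu)$, with the positive $y$-axis in the second quadrant of $\bbR^2$. We call the $y$-direction \emph{vertical}.

Choose $\varepsilon<1/100$ so that the three points $(0,0)$ and $(\pm\varepsilon,0)$ lie on distinct vertical lines of $T^2$. This excludes only countably many values. Define the \emph{slit} and its complement by
\[
\sigma=\{|x|\leq\varepsilon,\ y=0\},\qquad S=T^2\setminus\sigma .
\]

Let $\kappa(x)\geq 0$ be a small even smooth function that is positive exactly on $(-\varepsilon,\varepsilon)$. Let $\chi(y)$ be even and nonincreasing in $|y|$, equal to $1$ for $|y|\leq 1/20$ and to $0$ for $|y|\geq 1/10$. The map
\[
(x,y)\mapsto\big(x,\ y+\operatorname{sgn}(y)\kappa(x)\chi(y)\big),
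\]
extended by the identity, is a smooth embedding $S\to T^2$ that opens the slit into a lens. Let $f$ be this map followed by $B$. The image of $f$ is the complement of $\{|x|\leq\mu\varepsilon,\ |y|\leq\kappa(x/\mu)/\mu\}$, which is a neighborhood of $\sigma$. So $f(S)$ has compact closure in $S$.

Locally $f=(\mu x,Y(x,y))$ with $0<Y_y\leq1/\mu$. Give $S\times\bbR$ the contact form $\alpha=dy-p\,dx$. The lift
\[
\phi(x,y,p)=\big(\mu x,\ Y,\ (Y_x+pY_y)/\mu\big)
\]
satisfies $\phi^*\alpha=Y_y\,\alpha$. For $|x|\leq 1/10$ and $0<\pm y\leq 1/20$, it is given by
\begin{equation}\label{phi}
\phi(x,y,p)=\Big(\mu x,\ \frac{y\pm\kappa(x)}{\mu},\ \frac{p\pm\kappa'(x)}{\mu^2}\Big).
\end{equation}

The function $k(x)=\sum_{n\geq1}\mu^{-n}\kappa(\mu^{-n}x)$ is smooth, even, positive and small. It satisfies
\begin{equation}\label{k}
\mu\,k(\mu x)=k(x)+\kappa(x).
\end{equation}
Hence $q_0=(0,k(0))$ is a fixed point of $f$, and $\phi$ acts on $\{q_0\}\times\bbR$ by $p\mapsto p/\mu^2$.

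\subsection{The Handlebody}

\begin{lem}\label{handle}
Every compact subset of $S\times\bbR$ lies in the interior of a contact handlebody $(N,\alpha,\xi)$ such that $N\subset S\times\bbR$ is a homotopy equivalence, $\phi|_N$ is a contraction, and $N\cap(\{q_0\}\times\bbR)$ is an invariant arc.
\end{lem}

\begin{proof}
Every vertical half-line is dense in $T^2$. Through each endpoint of $\sigma$, draw the vertical segment in both directions until it first meets $\sigma$ again. By the choice of $\varepsilon$, these two \emph{singular segments} end at interior points of $\sigma$ and miss $q_0$. They cut $S$ into finitely many open rectangles whose horizontal sides lie on $\sigma$. We call the maximal vertical segments of $S$ \emph{leaves}.

Choose a smooth function $h$ on $S$, constant on leaves, and put $a=h_x$. We require that:
\begin{itemize}
\item $a$ is a negative constant near the singular segment through $(\varepsilon,0)$, and a positive constant near the other one;
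\item the zeros of $a$ are simple, and one of them is the leaf through $q_0$;
\item $|a_x|<1$.
\end{itemize}
To construct $h$, prescribe it near the singular segments, extend it over each rectangle as a Morse function of $x$, and rescale.

Next we choose a smooth function $b$ on $S$ with $b_y=1$. Near a singular segment, let $b$ be the signed height above the corresponding endpoint of $\sigma$. On each rectangle, extend $b$ as $y-y_0(x)$, where the level $y_0(x)$ is strictly between the bottom and the top outside small neighborhoods of the singular segments. Take $y_0$ constant near each zero of $a$, and arrange that $b(q_0)=0$. The limit of $b$ on $\sigma$ is then $\leq 0$ from above and $\geq0$ from below. Both inequalities are strict outside small neighborhoods of the endpoints of $\sigma$, on which $a$ is a nonzero constant.

Put $\eta=a\,\partial_x+b\,\partial_y$. Consider the following neighborhood of $\sigma$:
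\[
O=\{|x|<\varepsilon+\varepsilon_1,\ |y|<\delta_1w(x)\}.
\]
Here $w>0$ is chosen so that $w-aw'<0$ on the two small neighborhoods of the endpoints; an exponential function does this. The field $\eta$ enters $O$ through its vertical sides. It enters through the top side exactly when $b-\delta_1aw'<0$ there. Near the endpoints this holds because $b\leq\delta_1w$. Elsewhere it holds for small $\delta_1$, because the limit of $b$ is negative. The bottom side is similar. Thus $\eta$ points out of the compact surface $S_0=T^2\setminus O$, and $O$ can be made arbitrarily small.

The contact lift of $\eta$ is
\[
\xi=a\,\partial_x+b\,\partial_y+\big(b_x+(1-a_x)p\big)\partial_p ,
\]
and it satisfies $\mathcal{L}_\xi\alpha=\alpha$. Let $N$ be $S_0\times[-p_0,p_0]$ with its corners rounded. Take $O$ small and then $p_0$ large. Then $\xi$ points out of $N$, and $\Int N$ contains both $\phi(N)$ and the given compact set.

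We have $\xi h=a^2$. Near a zero of $a$ we have $b_x=0$, so
\[
\xi(b^2+p^2)=2b^2+2(1-a_x)p^2 .
\]
Hence $\xi$ is gradient-like for the Morse function $h+\delta_2\varrho(x)(b^2+p^2)$, where $\varrho$ is a bump function around the zeros of $a$ and $\delta_2$ is small. Finally, $\eta(q_0)=0$, the point $q_0$ is fixed, and $f$ is injective. So the fiber over $q_0$ is an invariant arc.
\end{proof}

We may take $\rho\geq\log\mu$. Write $t=e^s$ on the domain $V_0$, so that $\lambda=t(dy-p\,dx)$. Where \eqref{phi} holds, the gluing identifies $(q,t)$ with $(\phi(q),\mu t)$ for $t$ near $1$.

\subsection{The Torus}

Let $\psi(r)$ be even and nonincreasing in $|r|$, equal to $1$ for $|r|\leq\frac32\varepsilon$ and to $0$ for $|r|\geq2\varepsilon$. For a small $\delta>0$, set
\[
U(x,t)=t\,k(x)\,\psi(r)+\delta\,(9\varepsilon^2-r^2)^{3/2},\qquad r=x/t,\quad |r|\leq3\varepsilon .
\]
Define
\[
L_0=\big\{(x,y,p,t)=(x,\ \pm U_t,\ \pm U_x/t,\ t)\ \big|\ 1\leq t\leq\mu,\ |x|\leq3\varepsilon t\big\},
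\]
where the two signs agree.

\begin{lem}\label{torus}
For a suitable $N$ and small $\theta$, the set $L_0$ is an embedded exact Lagrangian torus in $\Int V_0$. It meets $A_0$ cleanly in one circle, which is essential in both.
\end{lem}

\begin{proof}
\emph{Embeddedness.} We compute
\[
U_t=k(x)\big(\psi(r)-r\psi'(r)\big)+3\delta r^2(9\varepsilon^2-r^2)^{1/2}/t .
\]
This is positive for $|r|<3\varepsilon$, and it is less than $1/20$ when $\kappa$ and $\delta$ are small. So the two open sheets lie in $\{y>0\}$ and $\{y<0\}$. They meet only along $|r|=3\varepsilon$, where $|x|>\varepsilon$. In particular $L_0$ avoids the slit.

Near $|r|=3\varepsilon$, put $r=3\varepsilon\cos\vartheta$, where the sign of $\sin\vartheta$ records the sheet. Then $x$, $y$ and $p$ are smooth functions of $(\vartheta,t)$. Also
\[
p=-27\delta\varepsilon^2\cos\vartheta\,\sin\vartheta\,/\,t^2
\]
has nonzero $\vartheta$-derivative where $\sin\vartheta=0$. Thus $L_0$ is a smoothly embedded annulus in $S\times\bbR\times[1,\mu]$. By Lemma \ref{handle}, we may assume that its projection to $S\times\bbR$ lies in $\Int N$.

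\emph{Closing up.} For $t$ near $1$, we have $\psi(x/t)=1$ on the support of $\kappa$. So \eqref{k} gives
\begin{equation}\label{U}
U(\mu x,\mu t)=U(x,t)+t\,\kappa(x).
\end{equation}
Differentiate \eqref{U} in $t$ and in $x$, and compare with \eqref{phi}. This shows that the gluing identifies the germ of each sheet at $t=1$ with its germ at $t=\mu$, preserving $r$. Hence $L_0$ is a torus in $V_0$.

\emph{Exactness.} On the two sheets,
\[
\lambda=\pm(t\,dU_t-U_x\,dx)=\pm\, d(tU_t-U).
\]
The primitive $\pm(tU_t-U)$ is smooth in $(\vartheta,t)$ where the sheets meet. By \eqref{U}, it takes the same value at $(x,t)$ and at $(\mu x,\mu t)$. So it is a function on $L_0$, and $L_0$ is an exact Lagrangian.

\emph{The intersection with $A_0$.} At $x=0$, the two sheets pass through $(y,p)=(\pm k(0),0)$. So $L_0\cap A_0$ is the circle $\{(q_0,0,t)\}$. Along it, $TA_0$ is spanned by $\partial_t$ and $\partial_p$, while $dx$ does not vanish on $TL_0$. Hence the intersection is clean.
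\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Transport $L_0$ by the symplectomorphism of Proposition \ref{wein}. Then move it into $\Int V$ by the backward Liouville flow, which preserves $\widehat A$. By Lemma \ref{torus}, this gives a block.

The domain $V$ is homotopy equivalent to the mapping torus of $f$, and the core of $A$ is the orbit of $q_0$. The inclusion $S\subset T^2\setminus\{0\}$ is a homotopy equivalence. Scaling $\kappa$ to zero deforms $f$ to $B$ through maps into $T^2\setminus\{0\}$, while the image of $q_0$ stays on the short positive vertical segment at the origin.

Let $\mathsf{a}$ and $\mathsf{b}$ be the straight loops at $q_0$ in the lattice directions $(1,0)$ and $(0,1)$. Their images are homotopic to the straight loops in the directions $(2,1)$ and $(1,1)$. The point $q_0$ is close to the origin and lies in the second quadrant. So for $j=1,2$, the triangle with vertices $q_0$, $q_0+(j,0)$, $q_0+(j,1)$ contains no lattice point. Hence $f_*\mathsf{a}=\mathsf{a}^2\mathsf{b}$ and $f_*\mathsf{b}=\mathsf{a}\mathsf{b}$, which gives the presentation. Since $\det(B-1)=-1$, the mapping torus has the homology of a circle.
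\end{proof}

\section{Point Pushing and Infinitely Many Tori}\label{sec4}

\subsection{Two Conic Fibrations}

We use two affine surfaces of the form $\{(u,v,z)\in\bbC^2\times P\mid uv=Q(z)\}$:
\[
\begin{array}{lll}
M: & P=\bbC\setminus\{1,2\}, & Q(z)=z,\\[2pt]
M': & P=\bbC\setminus\{0\}, & Q(z)=(z-1)(z-2)/z .
\end{array}
\]
Give each the Stein structure with potential $|u|^2+|v|^2+|z|^2+\sum_j|z-z_j|^{-2}$, where the $z_j$ are the punctures of $P$. Write $\omega=d\lambda$ for its K\"ahler form.

The circle acts by $(e^{i\vartheta}u,e^{-i\vartheta}v,z)$, with moment map proportional to $m=|u|^2-|v|^2$. The map $(z,m)$ identifies the orbit space with $P\times\bbR$. We use the standard invariant Lagrangians; compare \cite[Section 6]{KS}.

\begin{itemize}
\item A simple closed curve $\gamma\subset P$ that avoids the zeros of $Q$ gives a Lagrangian torus $K_\gamma=\{z\in\gamma,\ m=0\}$.
\item An embedded arc $\gamma$ joining two zeros of $Q$ gives a Lagrangian sphere $K_\gamma$ by the same formula.
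\end{itemize}

The involution $\iota$ that exchanges $u$ and $v$ fixes the curve $\widetilde P=\{u^2=Q(z)\}$. This is a branched double cover of $P$. The fixed set of $K_\gamma$ is the preimage $\widetilde\gamma$ of $\gamma$. Write $i(\cdot,\cdot)$ for the geometric intersection number.

\begin{lem}\label{floer}
Let $K_\gamma$ and $K_{\gamma'}$ be exact. Suppose that each of $\gamma,\gamma'$ is either an arc, or a homotopically nontrivial closed curve along which $Q$ has winding number zero. Then
\[
\dim\HF(K_\gamma,K_{\gamma'})\geq i(\widetilde\gamma,\widetilde\gamma').
\]
\end{lem}

\begin{proof}
We use the following case of the localization theorem of Seidel and Smith \cite[Theorem 1]{SS2}. Let $\iota$ be an involution of a Liouville domain that preserves the Liouville form and two closed exact Lagrangians $K,K'$. Suppose that the normal bundle of the fixed set has a unitary trivialization in which the normal bundles of $K^\iota\subset K$ and of $K'^\iota\subset K'$ define null-homotopic maps to the Lagrangian Grassmannian. Then $\dim\HF(K,K')\geq\dim\HF(K^\iota,K'^\iota)$.

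In our case the coordinate $u-v$ trivializes the normal bundle, and the normal line of $\widetilde\gamma$ in $K_\gamma$ is $\sqrt{-Q(z)}\,\bbR$. For a closed curve, this loop of lines is null-homotopic by hypothesis. For an arc, it runs along a path and back. So the theorem applies. In an exact surface, the Floer cohomology of exact simple closed curves has dimension at least their geometric intersection number.
\end{proof}

\subsection{Lifting Point Pushes}

For the rest of this section we work in $M$. Let $\Gamma$ be the pure mapping class group of the four-punctured sphere $P\setminus\{0\}$. We use the following standard facts; see \cite{FM}.
\begin{itemize}
\item Pushing the point $0$ along loops identifies $\Gamma$ with the free group $\pi_1(P,0)$ of rank two.
\item $\Gamma$ is the level two subgroup of $\mathrm{PSL}_2(\bbZ)$, acting on curves through their slopes.
\item Every nontrivial $w\in[\Gamma,\Gamma]$ is hyperbolic, because nontrivial parabolic elements survive in the abelianization.
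\end{itemize}

The maps constructed below are close in spirit to the Lagrangian translations of Hacking and Keating \cite{HK}.

\begin{lem}\label{lift}
Let $w$ lie in the second derived subgroup of $\Gamma$. There is a compactly supported exact symplectomorphism $\Psi$ of $M$ that commutes with the circle action, preserves $m$, and induces $w$ on $m^{-1}(0)/S^1=P$.
\end{lem}

\begin{proof}
Let $o\in M$ be the fixed point of the circle action. Then $M\setminus\{o\}$ is a principal circle bundle over $(P\times\bbR)\setminus\{(0,0)\}$. Consider the diffeomorphisms $(z,m)\mapsto(g_m(z),m)$ of the base that are the identity near $(0,0)$ and outside a compact subset of $P\times\bbR$. The second homology of the base is generated by a small sphere around $(0,0)$. So these diffeomorphisms preserve the Chern class and lift to the bundle.

Let $\mathcal{G}$ be the group of all such lifts. The homomorphism $\mathcal{G}\to\Gamma$ given by the class of $g_0$ is onto, since a point push is isotopic to the identity of $P$ through compactly supported maps.

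Near $o$ and near infinity, elements of $\mathcal{G}$ are gauge transformations, and these commute with one another. So every $\Phi\in[\mathcal{G},\mathcal{G}]$ is the identity near $o$ and extends to a compactly supported diffeomorphism of $M$.

The group $H_2(M)$ is generated by the tori over small loops around $1$ and $2$, and these can be moved off any compact set. Hence $\Phi$ acts trivially on $H^2_c(M;\bbR)\cong H_2(M;\bbR)$. It follows that
\[
\Phi\longmapsto[\Phi^*\omega-\omega]\in H^2_c(M;\bbR)
\]
is a homomorphism on $[\mathcal{G},\mathcal{G}]$. Choose a preimage $\Phi$ of $w$ in the second derived subgroup of $\mathcal{G}$. Then $\Phi^*\omega-\omega=d\nu$ with $\nu$ compactly supported. By averaging, we may take $\nu$ invariant.

The forms $\omega$ and $\Phi^*\omega$ are invariant, have the same moment map, and agree near $o$. Away from $o$, they induce area forms of the same sign on every reduced surface $P\times\{m\}$. So all of their convex combinations are symplectic.

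Let $X$ generate the circle action. The function $\nu(X)$ has differential $-\iota_Xd\nu=0$ and compact support, so it vanishes. Therefore the Moser isotopy defined by $\nu$ preserves $m$. It is also equivariant, so it fixes $o$. Composing $\Phi$ with its time-one map gives a symplectomorphism $\Psi$ that induces the same element of $\Gamma$. It is exact because $H^1_c(M)\cong H_3(M)=0$.
\end{proof}

Let $\gamma\subset P\setminus\{0\}$ be a simple closed curve that encloses $1$ and $2$ but not $0$. The form $\lambda$ vanishes on the circle orbits in $m^{-1}(0)$, so exactness of $K_\gamma$ is a single condition on area. Both sides of $\gamma$ have infinite reduced area. We may therefore isotope $\gamma$ in $P\setminus\{0\}$ until $T=K_\gamma$ is exact.

\begin{prop}\label{free}
There is a free group $F\subset\Symp_c(M)$ of rank two with the following properties.
\begin{enumerate}
\item For every $g\in F$, the torus $g(T)$ is exact and Lagrangian isotopic to $T$. The supports of all $g$ and all these isotopies lie in one compact set.
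\item For every $g\neq1$ in $F$, we have $\dim\HF(T,g^n(T))\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose two noncommuting elements of the second derived subgroup of $\Gamma$. They generate a free group of rank two. Let $F$ be generated by their lifts $\Psi_1,\Psi_2$ from Lemma \ref{lift}. Then $F$ is free and embeds in $[\Gamma,\Gamma]$. If $g\in F$ has image $w$, then $g(T)=K_{\gamma'}$ for a curve $\gamma'$ in the class $w(\gamma)$.

(1) The curves $\gamma$ and $\gamma'$ are isotopic in $P$. Move $K_\gamma$ up to the level $m=1$, where the action is free. Isotope the curve there from $\gamma$ to $\gamma'$, and move back down. This is a Lagrangian isotopy. Fix such isotopies for $\Psi_1$ and $\Psi_2$. Their translates under $F$ connect all the tori $g(T)$ and stay in a compact set.

(2) Since $w$ is hyperbolic, $i(\gamma,w^n\gamma)\to\infty$ in $P\setminus\{0\}$. Give $P$ a complete hyperbolic metric with a cone point of angle $\pi$ at $0$. The geodesic representatives of these curves are simple and avoid the cone point. Their preimages in $\widetilde P$ are geodesics, hence in minimal position. So the intersection number of the preimages is at least $2\,i(\gamma,w^n\gamma)$. None of the curves $w^n\gamma$ winds around $0$, so Lemma \ref{floer} applies.
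\end{proof}

\section{The Contractible Domain}\label{sec5}

\subsection{Recognizing the Conic Fibrations}

\begin{lem}\label{embed}
Let $X$ be a $4$-dimensional Liouville domain. Assume that all circles of intersection below are essential in the tori.
\begin{enumerate}
\item Suppose that $\Int X$ contains disjoint exact tori $L_1,L_2$ and a Lagrangian disk $D$. Suppose that $D$ meets $L_1$ cleanly along $\partial D$ and meets $L_2$ cleanly along one interior circle. Then every sublevel domain of $M$ embeds exactly in $X$, after scaling its Liouville form. The embedding takes $[T]$ to $\pm[L_2]$.
\item Suppose that $\Int X$ contains an exact torus and a Lagrangian sphere that meet cleanly in one circle. Then every sublevel domain of $M'$ embeds exactly in $X$, after scaling its Liouville form.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The projection $M\to P$ is a Lefschetz fibration with fiber $\bbC^*$ and one critical value, at $0$. It is trivial over a pair of pants $P_0\subset P\setminus\{0\}$ that surrounds $1$ and $2$. By the standard handle description of Lefschetz fibrations \cite[Section 16]{SeB}, \cite[Section 6]{GP}, the surface $M$ is deformation equivalent to $P_0\times D^*S^1$ with one Weinstein $2$-handle attached along $\{\mathrm{pt}\}\times S^1$. Here the point lies on the outer boundary of $P_0$.

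As skeleton of $P_0$, take a circle $\gamma_1$ around $1$, the circle $\gamma$ around both punctures, and an arc between them. Prolong the arc across $\gamma$ to the attaching point. The skeleton $\Sigma$ of the handlebody then consists of the tori $\gamma_1\times S^1$ and $\gamma\times S^1$ together with a disk. They are arranged as in the statement.

Near a circle of clean intersection, two orientable Lagrangians have the normal form $S^1\times(\bbR\times0)$ and $S^1\times(0\times\bbR)$ in $T^*S^1\times\bbR^2$ \cite{Po}. This identifies neighborhoods of the singular circles of $\Sigma$ and of $L_1\cup L_2\cup D$. Using the symplectomorphism $-1$ of $\bbR^2$ and the reflection of $S^1$, we can arrange that this identification extends to a diffeomorphism of the disks. It also extends over the tori, because the complement of the circle in each is an annulus. By the relative Weinstein neighborhood theorem, it extends to a symplectomorphism between neighborhoods of $\Sigma$ and of $L_1\cup L_2\cup D$.

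This symplectomorphism is exact, since $H_1(\Sigma)$ is generated by loops in the exact tori. The backward Liouville flow moves any compact set into the given neighborhood of $\Sigma$. This proves (1).

(2) The fibration $M'\to P$ is trivial over an annulus around a circle that encloses $0$ and $1$ but not $2$. There is one critical value on each side of this annulus. So $M'$ is deformation equivalent to $D^*T^2$ with handles attached along both conormal lifts of an essential simple closed curve. Its skeleton is a torus and a sphere that meet cleanly in a circle, and the same argument applies.
\end{proof}

\subsection{Proof of Main Theorem \ref{Main}}\label{proofmain}

Take two copies $(V_1,L_1,A_1)$ and $(V_2,L_2,A_2)$ of the block in Theorem \ref{block}. We modify $V_1\sqcup V_2$ in two steps.
\begin{enumerate}
\item Join one end of $A_1$ to one end of $A_2$ by a round Weinstein handle $D^*S^1\times D^*[0,1]$; see \cite{Av} and \cite[Section 3]{El}. Its core is a Lagrangian annulus that continues $A_1$ and $A_2$.
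\item Attach a Weinstein $2$-handle along the other end of $A_2$.
\end{enumerate}
Call the resulting Weinstein domain $W$.

Up to homotopy, $W$ is obtained by gluing $V_1$ to $V_2$ along the circle $\mathsf{t}$ and then attaching a disk along $\mathsf{t}$. In the presentation of Theorem \ref{block}, setting $\mathsf{t}=1$ gives $\mathsf{b}=\mathsf{a}\mathsf{b}$ and $\mathsf{a}=\mathsf{a}^2\mathsf{b}$, so $\mathsf{a}=\mathsf{b}=1$. Thus $W$ is simply connected. The inclusion of $\mathsf{t}$ in each $V_j$ is a homology equivalence, so $W$ is acyclic. Hence $W$ is contractible.

Start at the circle $L_1\cap A_1$ and follow $A_1$ to the round handle. Continue along its core, then along all of $A_2$, and then over the core of the $2$-handle. This traces out an embedded Lagrangian disk $D\subset\Int W$. The configuration $L_1,L_2,D$ satisfies the hypothesis of Lemma \ref{embed}(1).

Embed in $W$ a sublevel domain of $M$ that contains the compact set of Proposition \ref{free}(1). Extend the elements of $F$ by the identity. The tori $g(T)$ are then exact and Lagrangian isotopic in $W$, and their Floer cohomologies are the same as in $M$.

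Suppose that $g(T)$ is Hamiltonian isotopic to $T$. Then so is every $g^n(T)$, and hence $\dim\HF(T,g^n(T))=4$ for all $n$. Proposition \ref{free}(2) forces $g=1$. Applying this to $g_1^{-1}g_2$ shows that the tori are pairwise not Hamiltonian isotopic.

Finally, every symplectic isotopy of $W$ is Hamiltonian, because $W$ is simply connected. So no element $g\neq1$ of $F$ is symplectically isotopic to the identity. \qed

\section{Applications}\label{sec6}

We first answer the question of Gao, Shen and Weng.

\begin{proof}[Proof of Theorem \ref{S2}]
\emph{Genus one.} Repeat the construction of Section \ref{proofmain}, keeping $V_1$ and taking for $V_2$ the block of Example \ref{trivial}. The resulting domain has $\pi_1=\bbZ$ and $H_2=\bbZ[L_2]$. Attach one more Weinstein $2$-handle along a Legendrian knot that represents a generator of $\pi_1$. This gives a simply connected Weinstein domain $X$ with $H_2(X)=\bbZ[L_2]$, so $X\simeq S^2$.

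Lemma \ref{embed}(1) and Proposition \ref{free} apply as before. They give infinitely many exact tori in the class $\pm[L_2]$ that are Lagrangian isotopic and pairwise not Hamiltonian isotopic.

\emph{Genus zero.} Take one block from Theorem \ref{block}, and attach Weinstein $2$-handles along both of its ends. The first handle makes the domain contractible, so the result $X$ is homotopy equivalent to $S^2$. The annulus $A$ and the two cores form a Lagrangian sphere. It generates $H_2(X)$ and meets $L$ cleanly in a circle. So Lemma \ref{embed}(2) applies.

In the base of $M'$, choose arcs $\gamma_0$ and $\gamma'$ from $1$ to $2$ that together bound a disk containing $0$. Let $\gamma_n$ be the image of $\gamma_0$ under $2n$ half twists along $\gamma'$. All the spheres $K_{\gamma_n}$ lie in one compact set, which we embed in $X$.

The sphere $K_{\gamma_n}$ is Hamiltonian isotopic to the image of $K_{\gamma_0}$ under the $2n$-th power of the Dehn twist along $K_{\gamma'}$ \cite[Section 16]{SeB}. The square of a Dehn twist is smoothly isotopic to the identity \cite{Se}, so these spheres are smoothly isotopic. They have self-intersection $-2$, as does the generator of $H_2(X)$. Hence each of them generates $H_2(X)$.

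The surface $\widetilde P$ is a twice-punctured torus. The circles $\widetilde\gamma_0$ and $\widetilde\gamma'$ meet in two points and cut it into two punctured squares, so $i(\widetilde\gamma_0,\widetilde\gamma')=2$. The half twist along $\gamma'$ lifts to the Dehn twist along $\widetilde\gamma'$. By \cite[Proposition 3.2]{FM} and Lemma \ref{floer},
\[
\dim\HF(K_{\gamma_n},K_{\gamma_l})\ \geq\ i(\widetilde\gamma_n,\widetilde\gamma_l)\ =\ 8|n-l| .
\]
For Hamiltonian isotopic spheres the left side would be $2$. So the spheres $K_{\gamma_n}$ are pairwise not Hamiltonian isotopic.
\end{proof}

More generally, the homotopy type of a Stein surface never forces it to have finitely many exact Lagrangians.

\begin{cor}
For every connected Stein domain $X$ of complex dimension two, there is a Stein domain with the same homotopy type and intersection form that contains infinitely many Hamiltonian isotopy classes of exact tori, and whose symplectic mapping class group contains a free group of rank two.
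\end{cor}

\begin{proof}
Join $X$ to $W$ by a Weinstein $1$-handle. The Floer cohomology of the tori $g(T)$ is unchanged, so they remain pairwise not Hamiltonian isotopic. Every loop in $T$ is contractible in $W$. Hence any symplectic isotopy moves $T$ through exact Lagrangians, that is, by a Hamiltonian isotopy. So $F$ still injects into the symplectic mapping class group.
\end{proof}

\begin{rmk}
Eliashberg, Ganatra and Lazarev \cite{EGL} call a closed Lagrangian \emph{regular} if the ambient Weinstein domain is obtained from its disk cotangent bundle by attaching Weinstein handles. A regular orientable Lagrangian is nonzero in homology. So none of the tori in Main Theorem \ref{Main} is regular.
\end{rmk}

\begin{rmk}
We have not determined whether the elements of $F$ are smoothly isotopic to the identity, or whether $W$ can be taken to be an affine algebraic surface.
\end{rmk}

\end{document}
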